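\documentclass[reqno,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Ent}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The exact embedding of $A_\infty$ into $A_p$]
{The exact embedding of $A_\infty$ into $A_p$ on the line and for strong weights, with applications to Poincar\'e--Sobolev inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a weight on the real line whose Fujii--Wilson constant is smaller than $\frac{p\log p}{p-1}$ belongs to $A_p$, and that this fails at equality, for every $1<p<\infty$. The same threshold holds for rectangles in $\R^n$. In both settings we find the best bounds, in terms of the Fujii--Wilson constant, for the $A_q$ constants, the Hru\v{s}\v{c}ev constant and the quadratic BMO norm of $\log w$. They do not depend on the dimension, and the extremal weights are not powers. As an application we determine, up to one endpoint, which Poincar\'e--Sobolev inequalities follow from a given bound on the strong Fujii--Wilson constant.
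\end{abstract}

\maketitle

\section{Introduction and Main Results}

This article is concerned with the exact position of an $A_\infty$ weight in the scale of $A_p$ classes. Weights are locally integrable and positive almost everywhere, and we write $w(E)=\int_Ew$ and $f_E=\fint_Ef$. For $1<p<\infty$, a weight is in $A_p$ when
\[
[w]_{A_p}:=\sup_Q\, w_Q\Big(\fint_Q w^{-\frac1{p-1}}\Big)^{p-1}<\infty,
\]
where $Q$ runs over the axis-parallel cubes of $\R^n$. The union $A_\infty$ of these classes is usually measured by one of the two constants
\[
[w]'_{A_\infty}:=\sup_Q\, w_Q\exp\Big(-\fint_Q\log w\Big),\qquad
[w]_{A_\infty}:=\sup_Q\frac1{w(Q)}\int_QM(w\chi_Q),
\]
where $M$ is the uncentered maximal operator over cubes. The first is due to Hru\v{s}\v{c}ev \cite{Hr}. The second goes back to Fujii \cite{Fu} and Wilson \cite{Wi}, and since the work of Hyt\"onen and P\'erez \cite{HP} it has been the standard one in sharp weighted estimates.

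The basic question is how much a bound $[w]_{A_\infty}\le K$ says about $w$. For the large values of $w$ the answer is known on the line: Parissis and Rela \cite{PaR} obtained the reverse H\"older inequality in the sharp range of exponents below $K/(K-1)$. The small values are governed by
\[
p_n(K):=\inf\{p>1:\ \text{every weight on $\R^n$ with $[w]_{A_\infty}\le K$ is in $A_p$}\}.
\]
Hagelstein and Parissis \cite{HaP} showed that $p_n(K)\le e^{c_nK}$. Claros and Rela \cite{CR} proved that $p_n(K)\le1+\tau_n(K-1)$ for flat weights, that is, for $K$ close to $1$. They pose the problem of finding the best index, ask what happens without the smallness assumption, and suggest that linear growth in $K$ may persist. On the line, Beznosova and Reznikov \cite{BR} found the sharp relation between $[w]'_{A_\infty}$ and an entropy constant which is comparable to $[w]_{A_\infty}$. To our knowledge, $p_n(K)$ has not been computed for any $n$ and any $K>1$.

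We solve the problem on the line for every $K$. The answer is given by the increasing bijection of $(1,\infty)$
\[
\kappa(p):=\frac{p\log p}{p-1}.
\]

\begin{theorem}\label{thm:main}
Let $1<p<\infty$. Every weight on $\R$ with $[w]_{A_\infty}<\kappa(p)$ belongs to $A_p$. There is a weight on $\R$ with $[w]_{A_\infty}=\kappa(p)$ that does not belong to $A_p$. In particular, $p_1=\kappa^{-1}$.
\end{theorem}

\begin{remark}
We have $p_1(K)-1\sim2(K-1)$ as $K\to1$ and $p_1(K)\sim e^K$ as $K\to\infty$. The obvious candidate for an extremal weight gives the wrong answer at both ends. Indeed, on $[0,1]$ the Fujii--Wilson constant of $x^{p-1}$ is the harmonic number
\[
H(p):=\int_0^1\frac{1-t^p}{1-t}\,dt=\int_0^1pt^{p-1}\log\frac1{1-t}\,dt,
\]
and $H'(1)=\frac{\pi^2}6-1>\frac12=\kappa'(1)$, while $H(p)-\kappa(p)$ tends to Euler's constant as $p\to\infty$. Our extremal weights come from a slow random walk, stopped when it reaches $p$ times its running minimum.
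\end{remark}

As with the sharp results of Kinnunen \cite{Ki} and Korenovskii \cite{Ko}, the exact theory extends to higher dimensions when cubes are replaced by axis-parallel rectangles. Let $\Omega$ be $\R^n$ or a compact rectangle, and let $w$ be a weight on $\Omega$. For a rectangle $R\subset\Omega$, put
\[
M_Rw(x):=\sup_{x\in R'\subset R}w_{R'},\qquad
[w]_{A_\infty^*}:=\sup_{R\subset\Omega}\frac1{w(R)}\int_RM_Rw .
\]
On $R$, the function $M_Rw$ is the strong maximal function of $w\chi_R$. The constants $[w]_{A_q^*}$ and $[w]'_{A_\infty^*}$ are also defined with rectangles in place of cubes. For $\Omega=\R$ the starred constants are the classical ones.

\begin{theorem}\label{thm:sharp}
Let $n\ge1$ and $1<p<\infty$, and suppose that $[w]_{A_\infty^*}\le\kappa(p)$. Then, for every rectangle $R\subset\Omega$,
\begin{align}
\frac1{w(R)}\int_Rw\log\frac w{w_R}&\le\log p-1+\frac1p,\label{eq:a}\\
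[w]_{A_q^*}&\le\frac1p\Big(\frac{q-1}{q-p}\Big)^{q-1}\qquad(p<q<\infty),\label{eq:b}\\
[w]'_{A_\infty^*}&\le\frac{e^{p-1}}p,\label{eq:c}\\
\Big(\fint_R|\log w-(\log w)_R|^2\Big)^{1/2}&\le p-1.\label{eq:d}
\end{align}
Each of these four bounds is best possible, for every $n$, $p$ and $q$. The weight need not belong to $A_p^*$, but it satisfies the endpoint estimate
\begin{equation}\label{eq:e}
\frac{w(E)}{w(R)}\ge\frac1p\Big(\frac{|E|}{|R|}\Big)^p\qquad\text{for all measurable }E\subset R.
\end{equation}
\end{theorem}

Inequality \eqref{eq:c} is the exact comparison of the Hru\v{s}\v{c}ev constant with the Fujii--Wilson constant. Inequality \eqref{eq:d} is the sharp counterpart of the estimate for $\|\log w\|_{\mathrm{BMO}}$ in \cite{CR}; see Korey \cite{Kor} for estimates in terms of $[w]'_{A_\infty}$. For cubes in higher dimensions we obtain one half of the answer.

\begin{corollary}\label{cor:cubes}
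For all $n\ge1$ and $K>1$ we have $p_n(K)\ge\kappa^{-1}(K)\ge e^{K-1}$.
\end{corollary}

Thus the linear growth suggested in \cite{CR} fails in every dimension, which can also be seen from power weights, and the constant $\tau_n$ is at least $2$. We do not know whether $p_n=\kappa^{-1}$ for $n\ge2$. Our proof of the upper bound cuts rectangles by hyperplanes, and it does not apply to cubes.

Our last result concerns the Poincar\'e--Sobolev inequality on a cube $Q$,
\begin{equation}\label{eq:PS}
\Big(\frac1{w(Q)}\int_Q|f-f_Q|^rw\Big)^{1/r}\le C\,\ell(Q)\Big(\frac1{w(Q)}\int_Q|\nabla f|^qw\Big)^{1/q}.
\end{equation}
P\'erez and Rela \cite{PR} showed that the $A_\infty$ condition alone does not give a Poincar\'e inequality. In \cite{CR}, \eqref{eq:PS} is proved for $1<q<n$ and sufficiently flat weights, with $n(1+\tau_n([w]_{A_\infty}-1))$ in the role of the dimension. For the strong constant we find the optimal range of exponents, with no flatness assumption.

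\begin{theorem}\label{thm:PS}
Let $K>1$ and $1\le q\le r<\infty$. Put $p=\kappa^{-1}(K)$ and $d=n-1+H^{-1}(K)$.
\begin{enumerate}
\item If $q>p$ and $\frac1q-\frac1r<\frac1d$, there is $C=C(n,K,q,r)$ such that \eqref{eq:PS} holds for all Lipschitz functions $f$ and all weights $w$ on $Q$ with $[w]_{A_\infty^*}\le K$.
\item If $q\le p$ or $\frac1q-\frac1r>\frac1d$, there is no such constant.
\end{enumerate}
\end{theorem}

The case $q>p$, $\frac1q-\frac1r=\frac1d$ is left open. The two restrictions come from different weights: random walks obstruct the Poincar\'e inequality, and powers obstruct the Sobolev exponent. For flat weights $d-n\sim(K-1)/(\frac{\pi^2}6-1)$, so the loss of dimension does not depend on $n$.

\subsection*{Outline of the paper}
Section \ref{sec:entropy} contains the main step, which is the entropy bound \eqref{eq:a}. The other inequalities of Theorem \ref{thm:sharp} are deduced from it in Section \ref{sec:Ap}. In Section \ref{sec:extremal} we construct the extremal weights and finish the proofs of Theorems \ref{thm:main} and \ref{thm:sharp} and of Corollary \ref{cor:cubes}. Theorem \ref{thm:PS} is proved in Section \ref{sec:PS}.

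\section{From \texorpdfstring{$A_\infty$}{A-infinity} to entropy}\label{sec:entropy}

For $a,s>0$ and a rectangle $R$, let
\[
\psi(a,s):=a\log\frac as-a+s\ge0,\qquad
\Ent(R):=\frac1{w(R)}\int_Rw\log\frac w{w_R}=\frac1{w_R}\fint_R\psi(w,w_R).
\]
The function $\eta(p):=\log p-1+\frac1p$ is an increasing bijection from $[1,\infty)$ to $[0,\infty)$, and
\begin{equation}\label{eq:kappa}
\eta(p)=\Big(1-\frac1p\Big)(\kappa(p)-1).
\end{equation}
On the line, the reverse weak-type inequality for the maximal operator gives $\Ent(R)\le[w]_{A_\infty}-1$. We show that this estimate improves itself: an entropy bound on all subrectangles produces exactly the extra factor in \eqref{eq:kappa}. The parameter $s$ below is needed for the induction. It records the largest average met so far.

\begin{proposition}\label{prop:key}
Let $w$ be continuous and positive on a compact rectangle $R_0$. Let $p>1$ and $\theta=1-\frac1p$, and suppose that $\Ent(R)\le\eta(p)$ for all rectangles $R\subset R_0$. If $R\subset R_0$ and $w_R\le s\le pw_R$, then
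\begin{equation}\label{eq:key}
\fint_R\psi(w,s)\le\theta\fint_R\big(\max\{M_Rw,s\}-w\big).
\end{equation}
\end{proposition}

\begin{proof}
In this proof rectangles are closed and may have sides of length zero. Averages and maximal functions on $R$ are defined by pulling $w$ back to $[0,1]^n$ with the natural affine parametrization of $R$. Since $w$ is uniformly continuous, all the averages below depend continuously on $R$, and the entropy bound extends to degenerate rectangles.

Call $(R,s)$ \emph{admissible} if $w_R\le s\le pw_R$, and put
\[
\Delta(R,s):=\fint_R\Big[\psi(w,s)-\theta\big(\max\{M_Rw,s\}-w\big)\Big].
\]
We use the same notation when $s$ is a positive function on $R$. The entropy bound gives, for every $R$,
\begin{equation}\label{eq:restart}
\fint_R\psi(w,pw_R)=w_R\big(\Ent(R)-\log p-1+p\big)\le\theta(p-1)w_R .
\end{equation}

Suppose that $\Delta\ge\eps>0$ for some admissible pair. The admissible pairs with $\Delta\ge\eps$ form a compact set, so we may choose one of them, $(R,s)$, for which the sum of the side lengths of $R$ is minimal. The function $\lambda\mapsto\fint_R\psi(w,\lambda)$ increases for $\lambda\ge w_R$. Hence \eqref{eq:restart} and $\Delta(R,s)>0$ imply
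\begin{equation}\label{eq:small}
\fint_R\max\{M_Rw,s\}<pw_R,\qquad\text{and in particular}\quad s<pw_R.
\end{equation}

The rectangle $R$ is not a point. Indeed, for a point $x$, the function $\lambda\mapsto\psi(w(x),\lambda)-\theta(\lambda-w(x))$ is convex, vanishes at $w(x)$, and is nonpositive at $pw(x)$ by \eqref{eq:restart}. After relabeling the coordinates, we can therefore write $R=[a,b]\times R'$ with $a<b$. For $t\in[a,b]$, let
\[
L_t=[a,t]\times R',\qquad R_t=[t,b]\times R',\qquad v(t)=w_{\{t\}\times R'}.
\]
If $v(a)$ and $v(b)$ both exceed $w_R$, then $\int_a^t(v-w_R)$ changes sign in $(a,b)$, so $w_{L_c}=w_{R_c}=w_R$ for some $c\in(a,b)$. The pairs $(L_c,s)$ and $(R_c,s)$ are admissible, and $\Delta(R,s)$ is at most a convex combination of $\Delta(L_c,s)$ and $\Delta(R_c,s)$. This contradicts minimality. Reflecting if necessary, we may thus assume that
\[
v(a)\le w_R\le s.
\]

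Consider the continuous nondecreasing function
\[
S(t):=\max\Big\{s,\ \max_{a\le y\le t}w_{R_y}\Big\},\qquad S(a)=s.
\]
For $c\in[a,b]$ and $x\in R$, put $\sigma_c(x)=S(\min\{x_1,c\})$. Then $\sigma_c\le\max\{M_Rw,s\}$. For $s<\lambda\le S(c)$, the set $\{\sigma_c\ge\lambda\}$ is $R_y$, where $y$ is the first point with $w_{R_y}=\lambda$. Consequently,
\[
\fint_R\big[\psi(w,\sigma_c)-\psi(w,s)\big]
=\int_s^{S(c)}\fint_R\Big(1-\frac w\lambda\Big)\chi_{\{\sigma_c\ge\lambda\}}\,d\lambda=0.
\]
Since $M_Rw$ dominates $M_{L_c}w$ on $L_c$ and $M_{R_c}w$ on $R_c$, it follows that
\[
\Delta(R,s)\le\frac{c-a}{b-a}\,\Delta(L_c,S)+\frac{b-c}{b-a}\,\Delta(R_c,S(c)),
\]
where $S$ is regarded as a function of $x_1$. We always have $w_{R_c}\le S(c)$. So minimality will be contradicted once we find $c\in(a,b)$ with
\begin{equation}\label{eq:goal}
S(c)\le pw_{R_c}\qquad\text{and}\qquad\Delta(L_c,S)<\eps.
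\end{equation}

Suppose first that $s\le pv(a)$. Then the pair $(L_a,s)$ is admissible, so $\Delta(L_a,s)<\eps$ by minimality. As $c\downarrow a$ we have $\Delta(L_c,S)\to\Delta(L_a,s)$ and $S(c)-pw_{R_c}\to s-pw_R<0$. Thus \eqref{eq:goal} holds for $c$ close to $a$.

Suppose now that $s>pv(a)$. Then $g(t):=\int_a^t(S-pv)$ is positive immediately to the right of $a$. By \eqref{eq:small}, $\fint_R\sigma_t<pw_R$ for all $t\in[a,b]$, that is,
\[
g(t)+(b-t)\big(S(t)-pw_{R_t}\big)<0 .
\]
In particular $g(b)<0$. Let $c$ be the first zero of $g$ in $(a,b)$. The last display shows that $S(c)<pw_{R_c}$. The mean of $S$ on $[a,c]$ is $\bar S:=pw_{L_c}$. Since $g\ge0$ on $[a,c]$, integration by parts gives
\[
\int_a^c(pv-S)\log S=\int_a^cg\,d(\log S)\ge0.
\]
Hence, by Jensen's inequality,
\[
p\fint_a^cv\log S\ge\fint_a^cS\log S\ge\bar S\log\bar S=pw_{L_c}\log\bar S .
\]
Together with \eqref{eq:restart}, this yields
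\[
\fint_{L_c}\psi(w,S)\le\fint_{L_c}\psi(w,\bar S)\le\theta(\bar S-w_{L_c})=\theta\fint_{L_c}(S-w).
\]
Therefore $\Delta(L_c,S)\le0$, and \eqref{eq:goal} holds again.
\end{proof}

\begin{proof}[Proof of \eqref{eq:a}]
Let $K=\kappa(p)$. Assume first that $w$ is continuous and positive on a compact rectangle $R_0$, with $[w]_{A_\infty^*}\le K$ there. Define $p_0\ge1$ by $\eta(p_0)=\sup_{R\subset R_0}\Ent(R)$. If $p_0>1$, Proposition \ref{prop:key} with $s=w_R$ gives $\eta(p_0)\le(1-\frac1{p_0})(K-1)$. By \eqref{eq:kappa} this says that $\kappa(p_0)\le K$, so $p_0\le p$.

In general, let $R_0$ lie in the interior of $\Omega$, and let $\phi\ge0$ be a mollifier with small support. For $x\in R\subset R_0$,
\[
M_R(w*\phi)(x)\le\int\phi(y)\,M_{R-y}w(x-y)\,dy .
\]
Thus $w*\phi$ has constant at most $K$ on $R_0$, and it satisfies \eqref{eq:a}. Since $\psi\ge0$, Fatou's lemma gives \eqref{eq:a} for $w$ on $R_0$. A rectangle that touches $\partial\Omega$ is treated by exhausting it from the inside.
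\end{proof}

\section{From entropy to \texorpdfstring{$A_q$}{Aq} and to the logarithm of the weight}\label{sec:Ap}

This section uses only \eqref{eq:a}. On the line, the passage from \eqref{eq:a} to \eqref{eq:c} was carried out with a Bellman function in \cite{BR}, and the analogous embeddings of reverse H\"older classes were found by Dindo\v{s} and Wall \cite{DW} and by Vasyunin \cite{Va}. To cover all dimensions at once we use the rearrangement method of Klemes \cite{Kl} and Korenovskii \cite{Ko}. It rests on the rising sun lemma of Korenovskyy, Lerner and Stokolos.

\begin{lemma}[\cite{KLS}]\label{lem:KLS}
Let $R$ be a rectangle, $f\in L^1(R)$ and $\lambda\le f_R$. There is an at most countable family of rectangles $R_j\subset R$ with disjoint interiors such that $f_{R_j}=\lambda$ for each $j$, and $f\ge\lambda$ almost everywhere on $R\setminus\bigcup_jR_j$.
\end{lemma}

Fix $R$, and normalize so that $|R|=w_R=1$. Let $u$ be the nondecreasing rearrangement of $w|_R$ on $(0,1)$, and put $m(t)=\frac1t\int_0^tu$.

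\begin{lemma}\label{lem:rearr}
If \eqref{eq:a} holds on all subrectangles of $R$, then
\begin{equation}\label{eq:rearr}
\int_0^tu\log\frac u{m(t)}\le\eta(p)\int_0^tu,\qquad 0<t\le1.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $t<1$ and that $u$ is not constant on $(0,t)$. Put $\lambda=m(t)$. Then $\lambda<u(t)$, and $m$ is strictly increasing on $[t,1]$. Let $E$ be the union of the rectangles that Lemma \ref{lem:KLS} provides for $w$ and $\lambda$. Then $E$ contains $\{w<\lambda\}$ up to a null set, and
\[
w_E=\lambda,\qquad\int_E\psi(w,\lambda)\le\eta(p)\lambda|E|.
\]
Since $m(|E|)\le w_E=m(t)$, we have $|E|\le t$.

Choose $\gamma$ so that the convex function $\varphi(a)=\psi(a,\lambda)-\gamma(a-\lambda)$ vanishes at $u(t)$ as well as at $\lambda$. It is nonpositive between these points and nonnegative elsewhere. Hence
\[
\int_0^t\psi(u,\lambda)=\int_0^t\varphi(u)=\int_{\{w<u(t)\}}\varphi(w)\le\int_E\varphi(w)=\int_E\psi(w,\lambda)\le\eta(p)\lambda t,
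\]
which is \eqref{eq:rearr}.
\end{proof}

\begin{lemma}\label{lem:oneD}
Let $u$ be positive and nondecreasing on $(0,1)$, with $\int_0^1u=1$, and assume \eqref{eq:rearr}. Then, for $0<t\le1$ and $0<\alpha<\frac1{p-1}$,
\begin{gather*}
\int_0^tu\ge\frac{t^p}p,\qquad
\int_0^1u^{-\alpha}\le c_\alpha:=\frac{p^{-\alpha}}{1-\alpha(p-1)},\\
-\int_0^1\log u\le p-1-\log p,\qquad
\int_0^1(\log u)^2-\Big(\int_0^1\log u\Big)^2\le(p-1)^2 .
\end{gather*}
\end{lemma}

\begin{proof}
Put $z=u/m\ge1$ and
\[
\beta(z):=z\log\frac zp+1-\frac zp .
\]
Since $tm'=u-m$, we have $(tm\log m)'=u\log m+u-m$. So the left side of \eqref{eq:rearr} equals $\int_0^t\psi(u,m)$. As $\psi(u,m)-\eta(p)u=m\beta(z)$, the hypothesis becomes
\begin{equation}\label{eq:beta}
\int_0^tm\,\beta(z)\le0,\qquad0<t\le1 .
\end{equation}

The function $\beta$ is convex and bounded below, with $\beta(p)=0$ and $\beta'(p)=1-\frac1p$. Thus $\beta(z)\ge(1-\frac1p)(z-p)$, and \eqref{eq:beta} gives $\int_0^tu\le pZ(t)$, where $Z(t)=\int_0^tm$. This means that $tZ'\le pZ$, and it also gives $Z(1)\ge1/p$. Therefore
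\[
\int_0^tu\ge Z(t)\ge t^pZ(1)\ge\frac{t^p}p .
\]
This is the first assertion. It shows that $u(t)\ge m(t)\ge t^{p-1}/p$.

Let $0\le\alpha<\frac1{p-1}$, so that $m^{-\alpha}$ is integrable and $tm^{-\alpha}\to0$ as $t\to0$. The nonincreasing function $\min\{m^{-\alpha-1},N\}$ is a positive superposition of the functions $\chi_{(0,t)}$. We integrate \eqref{eq:beta} accordingly and let $N\to\infty$, using Fatou's lemma. We also integrate the derivative of $tm^{-\alpha}$. The results are
\begin{equation}\label{eq:two}
\int_0^1m^{-\alpha}\beta(z)\le0,\qquad\int_0^1m^{-\alpha}\big(1-\alpha(z-1)\big)=1 .
\end{equation}
For $z\ge1$ we claim that
\begin{equation}\label{eq:ptwise}
z^{-\alpha}\le c_\alpha\big[1-\alpha(z-1)+\alpha(\alpha+1)\beta(z)\big].
\end{equation}
Both sides have the same value and the same derivative at $z=p$. The right side minus the left side has second derivative $\alpha(\alpha+1)(c_\alpha z^{-1}-z^{-\alpha-2})$. This is nonnegative, because $c_\alpha=\int_0^1(pt^{p-1})^{-\alpha}dt\ge1$ by Jensen's inequality. So \eqref{eq:ptwise} holds. Multiplying it by $m^{-\alpha}$ and using \eqref{eq:two}, we get the second assertion. The third follows from $-\int_0^1\log u\le\frac1\alpha\log c_\alpha$ by letting $\alpha\to0$.

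For the last one, let $f=\log u\in L^2(0,1)$ and $\bar f(t)=\frac1t\int_0^tf$. The identity $(t\bar f^2)'=f^2-(f-\bar f)^2$ shows that the variance of $f$ equals $\int_0^1(f-\bar f)^2$. For each $t$, the function $u(t\,\cdot)/m(t)$ satisfies the hypotheses of the lemma. So the third assertion gives $\log m(t)-\bar f(t)\le p-1-\log p$. With $y=\log(z/p)\ge-\log p$, we obtain
\[
0\le f-\bar f\le y+p-1 .
\]
A computation shows that
\[
\beta(z)-\frac{y^2}2-(p-1)y=(p-1)y(e^y-1)+\int_0^y\xi(e^\xi-1)\,d\xi .
\]
The right side is clearly nonnegative for $y\ge0$. For $y<0$ the integral is at least $-|y|\,y(e^y-1)$, and $|y|\le\log p\le p-1$, so it is nonnegative again. Thus $(y+p-1)^2\le(p-1)^2+2\beta(z)$. Integrating and using \eqref{eq:two} with $\alpha=0$ completes the proof.
\end{proof}

The four assertions of Lemma \ref{lem:oneD} give, in order, \eqref{eq:e}, \eqref{eq:b} (with $\alpha=\frac1{q-1}$), \eqref{eq:c} and \eqref{eq:d}. The first statement of Theorem \ref{thm:main} follows from \eqref{eq:b}, since $[w]_{A_\infty}<\kappa(p)$ implies $[w]_{A_\infty}\le\kappa(p_0)$ for some $p_0\in(1,p)$.

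\section{Extremal weights}\label{sec:extremal}

The function $pt^{p-1}$ on $(0,1)$ gives equality in the estimates behind \eqref{eq:a}--\eqref{eq:d}, but its Fujii--Wilson constant is too large. We look for weights with almost the same distribution and with smaller maximal functions. The stopping rule below is of the type studied by Az\'ema and Yor \cite{AY}. The use of small $4$-adic steps to pass from martingales to arbitrary intervals goes back to Kahane \cite{Ka}; related constructions for weights appear in \cite{KT,SZ}. In this section $C$ and the constants in $O(\cdot)$ are absolute.

\begin{proposition}\label{prop:ex}
For $p>1$ and $0<\delta\le\frac1{10}$ there is a weight $w=w_{p,\delta}$ on $\R$, with period $1$ and mean $1$, such that
\begin{enumerate}
\item $[w]_{A_\infty}\le e^{C\delta}\kappa(p)$;
\item $w_I=e^{O(\delta)}$ for every compact interval $I$ that contains an integer;
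\item on $(0,1)$, $w_{p,\delta}$ converges in distribution to $pt^{p-1}$ as $\delta\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\xi_k(x)$ be $0,1,-1,0$ when the $k$th base $4$ digit of the fractional part of $x$ is $0,1,2,3$, respectively. Put
\[
X_k=\prod_{j=1}^k(1+\delta\xi_j),\qquad T=\inf\Big\{k:X_k\ge p\min_{0\le j\le k}X_j\Big\},\qquad W_k=X_{\min\{k,T\}} ,
\]
with $X_0=1$. Arbitrarily long runs of the digit $1$ occur almost everywhere, so $T<\infty$ almost everywhere. Define $w=X_T$ and $m=\min_{j\le T}X_j$. Then
\begin{equation}\label{eq:drawup}
W_k\le p(1+\delta)\min_{j\le k}W_j,\qquad pm\le w\le p(1+\delta)m .
\end{equation}
In particular $(W_k)$ is a bounded martingale. Hence $W_k(x)$ is the average of $w$ over the $4$-adic interval of generation $k$, that is, of length $4^{-k}$, which contains $x$. Write $\rho=\frac{1+\delta}{1-\delta}$.

\emph{Step 1: $4$-adic intervals.} We claim that, if $J$ has generation $k\ge0$, then
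\begin{equation}\label{eq:mart}
\fint_J\sup_{l\ge k}W_l\le\kappa(\rho p)\,w_J .
\end{equation}
This is clear if $T\le k$ on $J$. Otherwise divide by $w_J$, so that $X_k=1$ on $J$. For $\lambda>1$, let $P(\lambda)$ be the proportion of $J$ on which the supremum exceeds $\lambda$. By \eqref{eq:drawup}, $P(\lambda)=0$ for $\lambda\ge p(1+\delta)$. For smaller $\lambda$, the supremum can exceed $\lambda$ only if $(X_l)_{l\ge k}$ first leaves the interval $\big(\frac\lambda{p(1+\delta)},\lambda\big]$ through the top. When it leaves through the bottom, its value is at least $\lambda/(\rho p)$. Optional stopping gives
\[
1\ge\lambda P(\lambda)+\frac\lambda{\rho p}\big(1-P(\lambda)\big),\qquad\text{that is,}\qquad P(\lambda)\le\frac{\rho p/\lambda-1}{\rho p-1}.
\]
The integral of this bound over $(1,\rho p)$ is $\kappa(\rho p)-1$, which proves \eqref{eq:mart}.

\emph{Step 2: arbitrary intervals.} The ratio $W_{k+1}/W_k$ lies in $[\rho^{-1},\rho]$. So does the ratio of the values of $W_k$ on adjacent intervals of generation $k$. For siblings this is clear. In the other case both intervals inherit the values of their adjacent parents, and we use induction on $k$.

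Let $I$ be a compact interval, and let $k=k(I)$ be the least nonnegative integer with $4^{-k}\le|I|$. Either $k=0$ or $I$ meets at most five intervals of generation $k$. So any two values of $W_k$ on $I$ have ratio at most $\rho^4$. Up to a null set, $I$ is the disjoint union of the maximal $4$-adic intervals $J\subset I$ of generation at least $k$. Denote the generation of $J$ by $k+j(J)$. Then
\[
\rho^{-4-j(J)}\le\frac{w_J}{W_k(x)}\le\rho^{4+j(J)}\qquad(x\in I).
\]
For each $j\ge1$ at most six of these intervals have $j(J)=j$, and their total length is at most $6\cdot4^{-j}|I|$. Since $\rho^2<2$, we have $\sum_{j\ge1}4^{-j}(\rho^{2j}-1)=O(\delta)$. It follows that
\begin{equation}\label{eq:avg}
w_I=e^{O(\delta)}W_{k(I)}(x)\quad(x\in I),\qquad\sum_J\rho^{j(J)}w(J)=e^{O(\delta)}w(I).
\end{equation}
As $W_k=1$ at the integers, this proves (2). Applying the first relation in \eqref{eq:avg} to the subintervals of $I$, we find for $x\in J$ that
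\[
M_Iw(x)\le e^{C\delta}\sup_{l\ge k}W_l(x)\le e^{C\delta}\rho^{j(J)}\sup_{l\ge k+j(J)}W_l(x).
\]
We integrate over $J$ using \eqref{eq:mart}, and sum using \eqref{eq:avg}. Since $\kappa(\rho p)\le\rho\,\kappa(p)$, we obtain (1).

\emph{Step 3: the distribution.} We work on $[0,1)$. For $0<\lambda<1$, the set $\{m\le\lambda\}$ is the disjoint union of the $4$-adic intervals on which $W_k$ first drops to $\lambda$ or below. The average of $w$ over each of them lies in $[(1-\delta)\lambda,\lambda]$. By \eqref{eq:drawup},
\[
p\int_{\{m\le\lambda\}}m=e^{O(\delta)}\lambda\,|\{m\le\lambda\}|,\qquad p\int_0^1m=e^{O(\delta)} .
\]
Let $G$ be the distribution function of any subsequential limit of the laws of $m$ as $\delta\to0$. These laws live on $[0,1]$, and the two relations become
\[
(p-1)\lambda G(\lambda)=p\int_0^\lambda G\quad\text{for a.e. }\lambda\in(0,1),\qquad1-\int_0^1G=\frac1p .
\]
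The first gives $G(\lambda)=c\lambda^{1/(p-1)}$ and the second gives $c=1$. So $m$ converges in distribution to $t^{p-1}$, and (3) follows from \eqref{eq:drawup}.
\end{proof}

If $w$ is a weight on $\R$, then the weight $x\mapsto w(x_1)$ on $\R^n$ has the same $A_q$ and $A_\infty$ constants as $w$, for cubes as well as for rectangles. It therefore suffices to give examples on the line.

\begin{proof}[Sharpness of \eqref{eq:a}--\eqref{eq:d}]
Let $1<p_0<p$. For small $\delta$, the weight $w=w_{p_0,\delta}$ has $[w]_{A_\infty}\le\kappa(p)$. The four quantities on $[0,1]$ are increasing functions of the integrals of
\[
\psi(w,1),\qquad w^{-\frac1{q-1}},\qquad w-1-\log w,\qquad\tfrac12\big(\log w(x)-\log w(y)\big)^2 .
\]
These are nonnegative continuous functions of the values of $w$. By Proposition \ref{prop:ex}(3) and Fatou's lemma, the lower limit of each quantity as $\delta\to0$ is at least its value for $p_0t^{p_0-1}$. That value is the right side of the corresponding inequality, with $p_0$ in place of $p$. Now let $p_0\uparrow p$.
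\end{proof}

\begin{proof}[End of the proofs of Theorems \ref{thm:main} and \ref{thm:sharp}]
It remains to find a weight outside $A_p$ with $[w]_{A_\infty}\le\kappa(p)$; equality then follows from what we have already proved. Let $A$ be a large absolute constant, and choose $0<c\le\frac1{10}$ with $e^{-Ac}\kappa(p)>1$. For $j\in\mathbb Z$, put $\eps_j=c/(1+|j|)$ and define $s_j>1$ by
\[
\kappa(s_j)=e^{-A\eps_j}\kappa(p).
\]
Then $s_j\to p$ as $|j|\to\infty$, so $\int_0^1(s_jt^{s_j-1})^{-1/(p-1)}dt\to\infty$. By Proposition \ref{prop:ex}(3) we can choose $\delta_j\le\eps_j$ so that the weights $w_j=w_{s_j,\delta_j}$ satisfy
\begin{equation}\label{eq:blow}
\int_0^1w_j^{-\frac1{p-1}}\to\infty\qquad\text{as }|j|\to\infty.
\end{equation}
Let $w=w_j$ on $[j,j+1)$. Then $w\notin A_p$.

Let $I'$ be a compact interval that contains an integer and meets $[j,j+1]$. It consists of full unit intervals, on which $w$ has mean $1$, and of at most two pieces $I'\cap[i,i+1]$ with an integer endpoint. Such a piece has length at most $|I'|/\max\{1,|i-j|\}$, and $\eps_i\le2\eps_j\max\{1,|i-j|\}$. By Proposition \ref{prop:ex}(2), we get $w_{I'}\le e^{C\eps_j}$.

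Now let $I$ be any compact interval, and put $I_j=I\cap[j,j+1]$. If $I$ is not contained in $[j,j+1]$ and $|I_j|>0$, then $I_j$ has an integer endpoint, so $M_{I_j}w\ge w_{I_j}\ge e^{-C\eps_j}$ on $I_j$. Together with the previous paragraph, this shows that $M_Iw\le e^{2C\eps_j}M_{I_j}w$ on $I_j$ in all cases. By Proposition \ref{prop:ex}(1),
\[
\int_IM_Iw\le\sum_je^{3C\eps_j}\kappa(s_j)\,w(I_j)\le\kappa(p)\,w(I),
\]
provided that $A\ge3C$. The same estimate gives $[w_j]_{A_\infty}\le\kappa(p)$ for each $j$.
\end{proof}

Corollary \ref{cor:cubes} follows by considering $w(x_1)$ and noting that $\kappa(p)\le1+\log p$.

\section{Applications to weighted Poincar\'e--Sobolev inequalities}\label{sec:PS}

Throughout this section $Q_0=[0,1]^n$ and $K=\kappa(p)=H(h)$, so that $d=n-1+h$. The Sobolev exponent depends on how small the weight of a small cube can be. Estimate \eqref{eq:e} gives $w(Q)\gtrsim\ell(Q)^{np}w(Q_0)$. The next lemma replaces $np$ by the optimal exponent. Its proof uses the fact that averages of dilates of $w$ satisfy the same Fujii--Wilson bound as $w$, and that suitable averages are close to monomials.

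\begin{lemma}\label{lem:mass}
For every $d'>d$ there is $c=c(n,K,d')>0$ such that
\[
w(Q)\ge c\,\ell(Q)^{d'}w(Q_0)
\]
for all cubes $Q\subset Q_0$ and all weights on $Q_0$ with $[w]_{A_\infty^*}\le K$.
\end{lemma}

\begin{proof}
A proper subcube $Q$ is the image of $Q_0$ under a homothety with a fixed point in $Q$. Cut $Q_0$ into at most $2^n$ rectangles having this point as a vertex. The constant $[w]_{A_\infty^*}$ is invariant under translations, and under dilations and reflections of single coordinates. So it suffices to consider $Q=[0,t]^n$.

We first record a linear consequence of the hypothesis. Given $A\subset\{1,\dots,n\}$, bound $M_{Q_0}w(x)$ from below by the average over $\prod_{i\in A}[x_i,1]\times\prod_{i\notin A}[0,1]$. Integration in $x$ gives
\begin{equation}\label{eq:linear}
\int_{Q_0}w(x)\prod_{i\in A}\log\frac1{1-x_i}\,dx\le K\int_{Q_0}w .
\end{equation}
For $y\in[0,\infty)^n$, the dilate $w^y(x)=w(e^{-y_1}x_1,\dots,e^{-y_n}x_n)$ also satisfies \eqref{eq:linear}.

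Normalize $w(Q_0)=1$, and let $F(y)=\log\int_{Q_0}w^y$. This is the logarithm of the average of $w$ over $\prod_i[0,e^{-y_i}]$. Comparing two such rectangles with their intersection and using \eqref{eq:e}, we get
\begin{equation}\label{eq:lip}
|F(y)-F(y')|\le2\log p+p\|y-y'\|_{1}.
\end{equation}
Put $a=d'-n>h-1$ and $\mathbf 1=(1,\dots,1)$. If the lemma fails, there are weights $w_j$ and numbers $N_j$ with $F_j(N_j\mathbf 1)\le-aN_j-j$. By \eqref{eq:lip}, $N_j\to\infty$, and a subsequence of $N_j^{-1}F_j(N_j\,\cdot)$ converges locally uniformly to a Lipschitz function $\Phi$ with $\Phi(0)=0$ and $\Phi(\mathbf 1)\le-a$. Apply the theorems of Rademacher and Fubini to segments parallel and close to the one from $0$ to $\mathbf 1$. We find a point $y_0\in(0,\infty)^n$ at which $\Phi$ is differentiable and $\zeta=-\nabla\Phi(y_0)$ satisfies
\begin{equation}\label{eq:zeta}
\zeta_1+\dots+\zeta_n>h-1 .
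\end{equation}

Let $G_j(y)=F_j(y)+\zeta\cdot y$, and let $B_j(L)$ be the cube with center $N_jy_0$ and side $2L$. Take $L_j\to\infty$ with $L_j/N_j\to0$ slowly enough. Then $B_j(L_j)\subset(0,\infty)^n$ for large $j$, and the oscillation of $G_j$ on $B_j(L_j)$ is $o(L_j)$. Hence the increasing functions $Z_j(L)=\int_{B_j(L)}e^{G_j}$ satisfy
\[
\log Z_j(L_j)-\log Z_j(L_j/2)=o(L_j).
\]
By the pigeonhole principle, there are $k_j\to\infty$ and intervals $[l_j-k_j,l_j+k_j]\subset[L_j/2,L_j]$ such that $Z_j(l_j+k_j)/Z_j(l_j-k_j)\to1$. Define
\[
v_j=\frac1{Z_j(l_j)}\int_{B_j(l_j)}e^{\zeta\cdot y}\,w_j^y\,dy .
\]
This is a probability density on $Q_0$ which satisfies \eqref{eq:linear}. For fixed $s\in[0,\infty)^n$, its average over $\prod_i[0,e^{-s_i}]$ is
\[
\frac{e^{-\zeta\cdot s}}{Z_j(l_j)}\int_{B_j(l_j)+s}e^{G_j}\longrightarrow e^{-\zeta\cdot s},
\]
because $B_j(l_j-k_j)\subset B_j(l_j)+s\subset B_j(l_j+k_j)$ for large $j$.

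Let $A=\{i:\zeta_i>0\}$. By the last limit, the marginal of $v_j$ in the variables $(x_i)_{i\in A}$ converges weakly to the probability density $\prod_{i\in A}(1+\zeta_i)x_i^{\zeta_i}$. By lower semicontinuity, \eqref{eq:linear} gives $\prod_{i\in A}H(1+\zeta_i)\le K$. The function $t\mapsto\log H(1+t)$ is concave and vanishes at $0$, so it is subadditive on $[0,\infty)$. Therefore
\[
H\Big(1+\sum_{i\in A}\zeta_i\Big)\le K=H(h),
\]
which contradicts \eqref{eq:zeta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PS}]
By scaling, we may take $Q=Q_0$.

(1) We follow Hedberg's argument \cite{He}. Normalize $w(Q_0)=1$ and $\|\nabla f\|_{L^q(w)}=1$, and choose $d'>d$ with $d'(\frac1q-\frac1r)<1$. Let $Q_k(x)$ be the dyadic cube of side $2^{-k}$ containing $x$, and let $M^{\mathcal D}$ be the dyadic maximal operator on $Q_0$. By H\"older's inequality, \eqref{eq:b} and Lemma \ref{lem:mass},
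\[
\fint_{Q_k(x)}|\nabla f|\le[w]_{A_q^*}^{1/q}\,w(Q_k(x))^{-1/q}\le C2^{kd'/q}.
\]
The same average is at most $M^{\mathcal D}(|\nabla f|)(x)$. We take a weighted geometric mean of the two bounds, and use the unweighted Poincar\'e inequality on each $Q_k(x)$:
\[
|f(x)-f_{Q_0}|\le C\sum_{k\ge0}2^{-k}\fint_{Q_k(x)}|\nabla f|
\le C\,M^{\mathcal D}(|\nabla f|)(x)^{q/r}\sum_{k\ge0}2^{-k+kd'(\frac1q-\frac1r)} .
\]
The series converges. By Muckenhoupt's theorem \cite{Mu} and \eqref{eq:b}, $M^{\mathcal D}$ is bounded on $L^q(w)$ with a norm controlled by $n$, $K$ and $q$. This proves \eqref{eq:PS}.

(2) Suppose that $q\le p$. By H\"older's inequality it is enough to disprove \eqref{eq:PS} with exponent $1$ on the left and $p$ on the right. Take $w(x)=w_j(3x_1)$, with $w_j$ as in \eqref{eq:blow}. Its constant is at most $K$, and each third of $Q_0$ in the $x_1$ direction has weight $\frac13$. Let
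\[
g(t)=\min\big\{w_j(3t)^{-\frac1{p-1}},N\big\}\chi_{[\frac13,\frac23]}(t),\qquad
f(x)=\Big(\int_0^1g\Big)^{-1}\int_0^{x_1}g .
\]
Then $f=0$ on the first third and $f=1$ on the last, so $\int_{Q_0}|f-f_{Q_0}|w\ge\frac13$. On the other hand $g^pw\le g$, so $\int_{Q_0}|\nabla f|^pw\le(\int_0^1g)^{1-p}$. By \eqref{eq:blow}, this is arbitrarily small for large $j$ and $N$.

Finally, suppose that $\frac1q-\frac1r>\frac1d$, and take $w(x)=x_1^{h-1}$. On $I=[a,b]\subset[0,1]$, the maximal function of $t^{h-1}$ at $t$ is its average over $[t,b]$. So the Fujii--Wilson quotient of $I$ is the mean of $\log\frac1{1-y}$ with respect to the probability density on $(0,1)$ proportional to $(a+(b-a)y)^{h-1}$. The ratio of $y^{h-1}$ to this density is nondecreasing, so the mean is largest for $a=0$. Thus $[w]_{A_\infty^*}=H(h)=K$. Let $f(x)=\varphi(x/t)$, where $\varphi\in C_c^\infty((0,1)^n)$ is nonzero and has integral zero. The two sides of \eqref{eq:PS} are constant multiples of $t^{d/r}$ and $t^{d/q-1}$, and the inequality fails as $t\to0$.
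\end{proof}

\end{document}
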